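\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainresult}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{An asymptotically optimal four-colour theorem for $d$-dimensional triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The four-colour problem has an analogue in every dimension $d$: colour the $(d-2)$-cells of a triangulation of $\Sbb^d$ so that cells on the boundary of a common $(d-1)$-cell receive distinct colours. At least $d$ colours are needed, and Euler's formula shows that $6(d-1)$ are enough.

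In this paper, we solve this problem asymptotically: $(1+o(1))d$ colours suffice for every triangulation of every closed $d$-manifold. The proof combines the Gr\"unbaum--Kalai--Sarkaria inequality in dimension four with a local lemma that allows unbounded dependencies. For $d=3$, where the problem was raised by Kurkofka and Nevinson, we show that the answer lies between $7$ and $11$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Call a colouring of the $i$-cells of a triangulation\footnote{All triangulations are finite, simplicial and combinatorial, see Section~\ref{sec:definitions}.} of $\Sbb^d$ \emph{proper} if the $i$-cells on the boundary of each $(i+1)$-cell have distinct colours. How many colours does this take?

For $i\le d-3$ there is no bound in terms of $d$. Indeed, the 1-skeleton of a triangulation of $\Sbb^{d-i}$ can be an arbitrarily large complete graph, and such a triangulation can be the link of an $(i-1)$-cell. In this range one therefore looks for characterisations, such as those of Joswig~\cite{Joswig} and Planken~\cite{Planken} for $i=0$. For $i=d-1$ we are colouring the edges of the dual graph, and Vizing's theorem shows that $d+1$ or $d+2$ colours are needed.

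This leaves $i=d-2$. We refer to the $(d-2)$-cells as \emph{hinges}.

\begin{que}
\label{que:main}
What is the least integer $\chi(d)$ such that every triangulation of $\Sbb^d$ has a proper hinge-colouring with $\chi(d)$ colours?
\end{que}

The four-colour theorem~\cite{AH} says that $\chi(2)=4$. Higher-dimensional analogues of this kind go back to Gr\"unbaum~\cite{Grunbaum} in 1970. Every $(d-1)$-cell has $d$ hinges, and Euler's formula applies to the links of the $(d-3)$-cells (see Fact~\ref{fact:euler}). This gives
\[
    d\le \chi(d)\le 6(d-1).
\]
To our knowledge, the upper bound has not been improved for any $d\ge3$. We show that the lower bound is asymptotically correct, and not only for spheres.

\begin{mainresult}
\label{thm:main}
For every $\eps>0$ there is an integer $d_0$ such that for all $d\ge d_0$, every triangulation of every closed $d$-manifold has a proper hinge-colouring with at most $(1+\eps)d$ colours. In particular,
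\[
    \chi(d)=(1+o(1))\,d .
\]
\end{mainresult}

For $d=3$ the hinges are the edges. Kurkofka and Nevinson~\cite{KN} asked, as a three-dimensional four-colour problem, for the least $k$ such that every simplicial 2-complex in a given 3-manifold has a proper $k$-edge-colouring. They proved that $k\le 12$, and that $12$ is the exact answer if the complexes need not be simplicial. We show that the simplicial problem has a different answer.

\begin{mainresult}
\label{thm:three}
Let $M$ be a 3-manifold.
\begin{enumerate}[(1)]
    \item\label{itm:three-upper} Every simplicial 2-complex embedded in $M$ has a proper $11$-edge-colouring.
    \item\label{itm:three-lower} Some simplicial 2-complex embedded in $M$ has no proper $6$-edge-colouring.
\end{enumerate}
Moreover, $7\le\chi(3)\le 11$.
\end{mainresult}

Theorem~\ref{thm:main} resembles the theorems of Pippenger and Spencer~\cite{PS} and Kahn~\cite{Kahn} on the chromatic index of hypergraphs. Those theorems cover triangulations in which the number of $(d-1)$-cells at each hinge is bounded by a constant. In an arbitrary triangulation this number is not even bounded in terms of $d$. This is the main difficulty, and we overcome it in two steps.

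The first step is structural. The \emph{hinge graph} of a triangulation has the hinges as its vertices, two of them being adjacent if they lie in a common $(d-1)$-cell. We split it into a graph of maximum degree $O(d)$ and a graph of very small density. Here we use the Gr\"unbaum--Kalai--Sarkaria inequality, proved by Adiprasito~\cite{Adiprasito}, in the four-dimensional links.

\begin{lem}[Decomposition Lemma]
\label{lem:decomposition}
For every $\eta\in(0,1)$ there is an integer $b$ such that the following holds for all $d\ge 20/\eta$. The hinge graph of every triangulation of a closed $d$-manifold is the edge-disjoint union of two spanning subgraphs $H$ and $F$ such that
\begin{enumerate}[(1)]
    \item for every hinge $v$ and every $x\in v$, at most $b$ neighbours of $v$ in $H$ do not contain $x$;
    \item $F$ has an orientation with all out-degrees at most $\eta d$.
\end{enumerate}
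\end{lem}

The second step is probabilistic. We colour most of $H$ by a random greedy procedure, and uncolour the tail of every monochromatic edge of $F$. The in-degrees in $F$ are unbounded, so a single random choice may affect arbitrarily many bad events, and the Lov\'asz Local Lemma does not apply directly. However, each bad event stays unlikely even when an adversary makes all the choices that are far away in $H$. Our \emph{One-Sided Local Lemma} (Lemma~\ref{lem:one-sided}) says that this is enough.

\subsection{Related work}
Carmesin, Nevinson and Saunders~\cite{CNS} characterised the triangulations of $\Sbb^3$ with a proper 3-edge-colouring. Planken~\cite{Planken} derived proper edge-colourings from vertex-colourings with few colours. He also studied edge-colourings in which one only forbids monochromatic faces; for such weak colourings see also Sarkaria~\cite{Sarkaria}. Lee and Nevo~\cite{LN} showed that for $d\ge 3$, no bounded number of colours on the vertices avoids a monochromatic $d$-cell. Colourings of the $(d-1)$-cells are discussed by Lawrencenko, Vyalyi and Zgonnik~\cite{LVZ}.

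\subsection{Organization of the paper}
Section~\ref{sec:definitions} collects terminology and tools. Sections~\ref{sec:decomposition} and~\ref{sec:one-sided} contain the Decomposition Lemma and the One-Sided Local Lemma. We analyse the greedy procedure in Section~\ref{sec:greedy} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. The proof of Theorem~\ref{thm:three} in Section~\ref{sec:three} does not depend on Sections~\ref{sec:decomposition}--\ref{sec:main}. Section~\ref{sec:outlook} lists what remains open.

\section{Definitions and Terminology}
\label{sec:definitions}

\subsection{Topology}
All complexes are finite and simplicial. We identify an $i$-cell with its set of $i+1$ vertices. To distinguish them from the vertices of the hinge graph, we call the vertices of a complex \emph{points} in Sections~\ref{sec:decomposition}--\ref{sec:main}. The \emph{link} of a cell $\rho$ consists of the cells $\sigma$ disjoint from $\rho$ for which $\sigma\cup\rho$ is a cell. Triangulations of closed $d$-manifolds include their $d$-cells and are \emph{combinatorial}: the link of each $i$-cell is a piecewise linear (PL) sphere of dimension $d-i-1$.

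Let $C$ be such a triangulation with $d\ge3$, and let $G$ be its hinge graph. A \emph{corner} is a $(d-3)$-cell. Every hinge consists of $d-1$ points and includes $d-1$ corners. For a corner $p$, let $L_p$ be the subgraph of $G$ induced by the hinges that include $p$. It is isomorphic to the 1-skeleton of the link of $p$, so it is planar. Each edge $vw$ of $G$ lies in exactly one of these graphs, namely in $L_{v\cap w}$.

A planar graph on $n\ge1$ vertices has fewer than $3n$ edges, and it has an orientation with out-degrees at most three. Summing over the corners gives the following.

\begin{fact}
\label{fact:euler}
Every non-empty subgraph of $G$ has average degree less than $6(d-1)$, and $G$ has an orientation with all out-degrees at most $3(d-1)$. \qed
\end{fact}

We need the following case of the Gr\"unbaum--Kalai--Sarkaria inequality. Any constant in place of $4$ would serve our purpose.

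\begin{thm}[Adiprasito~\cite{Adiprasito}, see also~\cite{AS}]
\label{thm:gks}
A subcomplex of a PL $4$-sphere with $n$ edges has at most $4n$ triangles.
\end{thm}

\subsection{Probability}
We use three standard tools, see~\cite{AlonSpencer}.

The \emph{Lov\'asz Local Lemma} concerns finitely many events, each determined by a set of variables from an independent family. If each event has probability at most $p$ and shares variables with at most $\Delta$ other events, and $ep(\Delta+1)\le1$, then with positive probability no event occurs.

\emph{Chernoff's inequality} says that, for $0<\delta\le1$, a sum of independent $\{0,1\}$-valued variables with mean at most $\mu$ exceeds $(1+\delta)\mu$ with probability at most $\exp(-\delta^2\mu/3)$.

\emph{Hoeffding's inequality} says that a sum of $g$ independent variables with values in $[0,r]$ exceeds its mean by more than $t$ with probability at most $\exp(-2t^2/(gr^2))$.

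\section{The Decomposition Lemma}
\label{sec:decomposition}

In this section, $C$ is a triangulation of a closed $d$-manifold with $d\ge5$. For a set $Q$ of corners and a hinge $v$, let $Q(v)$ be the number of corners of $v$ in $Q$.

\begin{lem}
\label{lem:triples}
Every set $Q$ of corners satisfies $\sum_v\binom{Q(v)}{3}\le 2d^2|Q|$, where $v$ ranges over all hinges.
\end{lem}
\begin{proof}
For a $(d-5)$-cell $\rho$, let $Q_\rho=\{p\setminus\rho : \rho\subseteq p\in Q\}$. This is a set of edges in the link of $\rho$, which is a PL $4$-sphere. By Theorem~\ref{thm:gks}, at most $4|Q_\rho|$ triangles of this link have all their edges in $Q_\rho$.

Consider a hinge $v$ with three corners $v-x$, $v-y$, $v-z$ in $Q$, and put $\rho=v\setminus\{x,y,z\}$. Then $xyz$ is a triangle in the link of $\rho$ with all its edges in $Q_\rho$. The pair $(\rho,xyz)$ determines $v$ and the three corners. A corner has $d-2$ points, so
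\[
    \sum_v\binom{Q(v)}{3}\le 4\sum_\rho|Q_\rho|=4\binom{d-2}{2}|Q|\le 2d^2|Q|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the Decomposition Lemma (Lemma~\ref{lem:decomposition})]
Let $j=\lfloor\eta d/5\rfloor$ and $a=\lceil 1200/\eta^2\rceil$. We prove the lemma with $b=3a$. Since $d\ge20/\eta$, we have $j-1\ge\eta d/10$.

\begin{claim}
\label{claim:corner}
Every non-empty set $Q$ of corners contains a corner that lies in at most $a$ hinges $v$ with $Q(v)>j$.
\end{claim}
\begin{claimproof}
If $Q(v)>j$, then $\binom{Q(v)}{3}\ge Q(v)\,j(j-1)/6$. Hence Lemma~\ref{lem:triples} gives
\[
    \sum_{v\,:\,Q(v)>j}Q(v)\le\frac{12d^2}{j(j-1)}|Q|\le a|Q|.
\]
The left-hand side counts the incidences between these hinges and the corners in $Q$.
\end{claimproof}

Applying Claim~\ref{claim:corner} repeatedly, we enumerate all corners as $p_1,p_2,\dots$ so that $p_i$ lies in at most $a$ hinges with more than $j$ corners among $p_i,p_{i+1},\dots$. We say that these hinges are \emph{tied} to $p_i$, and that the other hinges including $p_i$ are \emph{loose} at $p_i$. A hinge is loose only at its last $j$ corners in the enumeration.

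Fix a corner $p$ and partition the vertices of $L_p$ into three sets. Let $A$ consist of the hinges tied to $p$, let $B$ consist of the loose hinges with at least three neighbours in $A$, and let $R$ be the rest. The edges between $A$ and $B$ form a bipartite planar graph, so $3|B|\le2(|A|+|B|)$. Hence $|A\cup B|\le3a$.

We put the edges of $L_p$ with both ends in $A\cup B$ into $H$, and all its other edges into $F$. The edges between $R$ and $A$ are directed towards $A$. The remaining edges of $F\cap L_p$ form a planar graph on $B\cup R$, which we orient with out-degrees at most three. In $F\cap L_p$, tied hinges now have out-degree zero and loose hinges have out-degree at most five.

We do this for every corner. Then all out-degrees in $F$ are at most $5j\le\eta d$. The neighbours of $v$ in $H$ that do not contain $x$ are its neighbours in $H\cap L_{v-x}$, and there are at most $3a$ of them.
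\end{proof}

\section{The One-Sided Local Lemma}
\label{sec:one-sided}

In the next lemma there is no bound on the number of events that depend on a given variable. Pegden's lefthanded local lemma~\cite{Pegden} is similar in spirit, but it requires a suitable order on the events as part of its input.

\begin{lem}[One-Sided Local Lemma]
\label{lem:one-sided}
Let $D\ge1$, and let $Z$ be a finite set of independent random variables, each uniformly distributed on a finite set. Let $\mathcal E$ be a finite family of events. Suppose that every $E\in\mathcal E$ is determined by a set $N(E)\subseteq Z$ of size at most $D$ and comes with a \emph{core} $K(E)\subseteq N(E)$, such that the following hold for some $p<(24D^4)^{-3}$.
\begin{enumerate}[(1)]
    \item Every variable lies in the cores of at most $D$ events.
    \item\label{itm:robust} For every $E$ and all values of the variables outside $K(E)$, the conditional probability of $E$ is at most $p$.
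\end{enumerate}
Then there are values of the variables for which no event in $\mathcal E$ occurs.
\end{lem}
\begin{proof}
Form a directed graph on $Z\cup\mathcal E$ with an edge $E\to z$ for each $z\in N(E)$, and an edge $z\to E$ for each $z\in K(E)$. All out-degrees are at most $D$. For a vertex $x$, let $\mu(x)$ be the sum of $(2D)^{-|W|}$ over all directed walks $W$ that end in $x$, where $|W|\ge0$ is the length of $W$. There are at most $|Z\cup\mathcal E|\,D^r$ walks of length $r$, so the sum converges. Splitting off the last edge of each walk, we obtain
\begin{equation}
\label{eq:mu}
    \sum_{y\to x}\mu(y)=2D(\mu(x)-1)<2D\mu(x).
\end{equation}
The \emph{level} of $x$ is $\ell(x)=\lfloor\log_{2D}\mu(x)\rfloor$. By~\eqref{eq:mu}, every edge $y\to x$ satisfies $\ell(x)\ge\ell(y)-1$. Therefore
\begin{equation}
\label{eq:levels}
    \ell(z)\ge\ell(E)-1\ \text{ for } z\in N(E),\qquad \ell(z)\le\ell(E)+1\ \text{ for } z\in K(E).
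\end{equation}
Moreover, $\ell(E)\ge\ell(z)-1$ implies $\mu(E)>\mu(z)/(2D)^2$. So~\eqref{eq:mu} also shows that
\begin{equation}
\label{eq:few}
    \text{each $z$ lies in $N(E)$ for at most $8D^3$ events $E$ with $\ell(E)\ge\ell(z)-1$.}
\end{equation}

We fix the variables level by level, from the top down. Let $P_i(E)$ be the conditional probability of $E$ given the variables of level at least $i$, and put $M=24D^4$. Suppose that all levels above $i$ have been fixed. Call $E$ \emph{active} if $|\ell(E)-i|\le1$. By Markov's inequality, the event that $P_i(E)>M\cdot P_{i+1}(E)$ has probability at most $1/M$. It is determined by the variables of level $i$ in $N(E)$. For active $E$, by~\eqref{eq:few}, it shares variables with at most $8D^4-1$ other such events. Since $8eD^4\le M$, the Lov\'asz Local Lemma lets us fix level $i$ so that $P_i(E)\le M\cdot P_{i+1}(E)$ for all active $E$.

Now let $E\in\mathcal E$ and $\ell=\ell(E)$. By~\eqref{eq:levels}, no variable of level at least $\ell+2$ lies in $K(E)$. Hence $P_{\ell+2}(E)\le p$ by~(\ref{itm:robust}), whatever values were chosen. It follows that $P_{\ell-1}(E)\le M^3p<1$. By~\eqref{eq:levels} again, the variables of level at least $\ell-1$ determine $E$. So $E$ does not occur.
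\end{proof}

\section{Random greedy colourings}
\label{sec:greedy}

We will run a random greedy procedure on graphs of the following kind.

\begin{dfn}[Exchange graph]
\label{dfn:exchange}
Let $c\ge1$, let $\eps\in(0,1)$ and let $q$ be a positive integer. A \emph{$(c,\eps,q)$-exchange graph} is a finite graph whose vertices are finite sets of points, all of the same size, such that $|v\setminus w|=1$ for every edge $vw$, and such that for every vertex $v$:
\begin{enumerate}[(1)]
    \item\label{itm:ex-1} $v$ has at most $cq$ neighbours;
    \item\label{itm:ex-2} for every $x\in v$, at most $c$ neighbours of $v$ do not contain $x$;
    \item\label{itm:ex-3} for every $y\notin v$, at most $(1-\eps)q$ neighbours of $v$ contain $y$.
\end{enumerate}
\end{dfn}

The \emph{$(m,k,q)$-procedure} on a graph works as follows. Every vertex $v$ independently receives a uniformly random \emph{label} from $[m]\times[q]^k$. The label consists of a \emph{time} $t(v)\in[m]$ and a \emph{list} of $k$ colours. At time $t(v)$, the vertex $v$ takes as its colour $\varphi(v)$ the first entry of its list that no neighbour took at a strictly earlier time. If there is no such entry, then $v$ stays uncoloured. Induction on the time and the symmetry between the colours give the following.

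\begin{fact}
\label{fact:local}
The outcome at $v$ is determined by the labels at distance at most $m-1$ from $v$, and $\Pbb(\varphi(v)=\alpha)\le1/q$ for every colour $\alpha$. \qed
\end{fact}

\begin{lem}
\label{lem:greedy}
For all $c\ge1$ and $\eps\in(0,1)$ there are $m$ and $k$ such that for all sufficiently large $q$, the $(m,k,q)$-procedure on any $(c,\eps,q)$-exchange graph $H$ has the following properties.
\begin{enumerate}[(1)]
    \item\label{itm:greedy-1} For every vertex $v$, the probability that $v$ is uncoloured or has the same colour as one of its neighbours is at most $\eps$.
    \item\label{itm:greedy-2} Any two vertices $v,w$ with $|v\setminus w|=1$, adjacent or not, receive the same colour with probability at most $3/(\eps q)$.
\end{enumerate}
\end{lem}

It will be important that the bound in~(\ref{itm:greedy-2}) does not depend on $c$. As in Spencer's analysis of random greedy packings~\cite{Spencer}, we trace the outcome at $v$ backwards in time and show that different branches of its history are nearly independent.

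\begin{proof}
Let $\gamma=e^{-c/\eps}$. Choose $k$ with $(1-\gamma/2)^k\le\eps/4$, and then $m\ge2ck^2/\eps$. Asymptotic notation refers to $q\to\infty$ and depends only on $c$ and $\eps$.

We prepare both parts at once. For~(\ref{itm:greedy-2}), let $y_0$ be the point of $w\setminus v$. For~(\ref{itm:greedy-1}), ignore all references to $w$ and $y_0$. For now we fix the labels of $v$ and $w$, subject to $t(w)\le t(v)$.

Let $Y$ be the set of points outside $v$ that lie in $w$ or in a neighbour of $v$. For $y\in Y$, let $N_y$ be the set of neighbours of $v$ that contain $y$. Each neighbour of $v$ lies in exactly one $N_y$. A \emph{$y$-path} is a sequence $v=z_0,z_1,\dots,z_r$ of distinct vertices with $r\ge1$ such that $z_1\in N_y$ and $z_{i-1}z_i\in E(H)$ for $i\ge2$. For $y=y_0$ we modify this definition: we allow $z_1=w$, and we forbid $z_i=w$ for $i\ge2$. All steps $z_{i-1}z_i$ are called \emph{ordinary}, except for a step from $v$ to $w$.

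One label \emph{precedes} another if its time is smaller and their lists have a colour in common. A random label precedes a given one with probability at most $k^2/q$. A $y$-path is \emph{open} if, for every ordinary step $z_{i-1}z_i$, the label of $z_i$ precedes that of $z_{i-1}$. Open paths have at most $m$ steps. The \emph{branch} $B_y$ is the set of last vertices of open $y$-paths, together with their labels. In particular, $w\in B_{y_0}$.

If $z\in B_y$, then $B_y$ contains every neighbour of $z$ whose label precedes that of $z$; note that $v$ is not such a neighbour, as $t(z)\le t(v)$. Only these neighbours matter for the outcome at $z$. Hence the outcomes on $B_y$ can be computed from $B_y$ alone, and the outcomes at $v$ and $w$ are functions of the tuple $\mathbf B=(B_y)_{y\in Y}$.

We compare this \emph{real model} with a \emph{split model}. In the split model, each $B_y$ is defined from its own labelling $\lambda_y$ of $H-v$. These labellings are independent and uniformly random, except that $\lambda_{y_0}(w)$ is the fixed label of $w$. Call $\mathbf B$ \emph{separated} if
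\begin{itemize}
    \item $\sum_y|B_y|\le\log q$,
    \item for every $y$, all vertices in $B_y$ contain $y$, and
    \item $|z'\setminus z|\ge2$ whenever $z\in B_y$ and $z'\in B_{y'}$ with $y\ne y'$.
\end{itemize}

\begin{claim}
\label{claim:separated}
In the split model, $\mathbf B$ is separated with probability $1-o(1)$.
\end{claim}
\begin{claimproof}
We only need to consider paths with at most $m$ steps. Over all $y$, there are at most $2(cq)^r$ paths with $r$ ordinary steps, and each is open with probability at most $(k^2/q)^r$. So $\sum_y|B_y|$ has expectation $O(1)$, and the first condition holds with probability $1-o(1)$.

Every step of a path \emph{drops} one point and \emph{adds} another. Call a path \emph{wasteful} if some step drops a point that an earlier step added. Such a step is ordinary. Given the earlier steps, it can be chosen in at most $mc$ ways by Definition~\ref{dfn:exchange}~(\ref{itm:ex-2}). So there are $O(q^{r-1})$ wasteful paths with $r$ ordinary steps, and the probability that some wasteful path is open is $O(1/q)$.

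Say that a $y$-path and a $y'$-path \emph{collide} if $y\ne y'$ and they drop a common point. At least one of the two steps that drop this point is ordinary. Choosing the other path first leaves at most $mc$ choices for that step. So there are $O(q^{r+r'-1})$ colliding pairs with $r$ and $r'$ ordinary steps. The two paths are open independently, so the probability that two open paths collide is $O(1/q)$.

Suppose that no open path is wasteful and no two open paths collide. The first step of an open $y$-path adds $y$, and $y$ is never dropped. This gives the second condition. Let $z\in B_y$ and $z'\in B_{y'}$ with $y\ne y'$. The points of $v\setminus z$ were dropped on the way to $z$, hence not on the way to $z'$. So $v\setminus z\subseteq z'\setminus z$, and we are done if $|v\setminus z|\ge2$. Otherwise $|v\setminus z|=1$ and $z\setminus v=\{y\}$. Then $y'$ is a second point of $z'\setminus z$.
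\end{claimproof}

\begin{claim}
\label{claim:close}
The distributions of $\mathbf B$ in the two models have total variation distance $o(1)$.
\end{claim}
\begin{claimproof}
Fix a separated tuple $(B_y)_{y\in Y}$ that can occur in the split model, and let $B=\bigcup_yB_y$. For $z\notin B_y\cup\{v\}$, let $A_{y,z}$ be the set of labels that precede the label of a neighbour of $z$ in $B_y$ or, if $z\in N_y$, the label of $v$. A labelling produces the branch $B_y$ if and only if the vertices of $B_y$ have their prescribed labels and no $z\notin B_y\cup\{v\}$ has its label in $A_{y,z}$.

If $z\in B_{y'}$ with $y'\ne y$, then $z$ has no neighbour in $B_y$, and $z\notin N_y$ since $y'\in z$. So $A_{y,z}$ is empty in this case. For $z\notin B\cup\{v\}$, let $a_{y,z}$ be the probability that a random label lies in $A_{y,z}$, and put $a_z=\sum_ya_{y,z}$. Then $a_z$ is at most $k^2/q$ times the number of neighbours of $z$ in $B\cup\{v\}$. Hence
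\[
    \max_za_z\le(1+\log q)k^2/q\qquad\text{and}\qquad\sum_za_z\le(1+\log q)ck^2,
\]
and so $\sum_za_z^2=o(1)$.

Let $\pi$ be the probability that independent random labels on $B\setminus\{w\}$ are the prescribed ones. In the split model, our tuple has probability
\[
    \pi\prod_z\prod_y(1-a_{y,z})\le\pi\exp\Big(-\sum_za_z\Big).
\]
In the real model, its probability is at least
\[
    \pi\prod_z(1-a_z)\ge\pi\exp\Big(-\sum_za_z-\sum_za_z^2\Big).
\]
So every separated tuple is at least $1-o(1)$ times as likely in the real model as in the split model. Together with Claim~\ref{claim:separated}, this proves the claim.
\end{claimproof}

In the split model, we define the outcomes at $v$ and $w$ by the same functions of $\mathbf B$ as in the real model. They have a simple description. Run the procedure on $H-v$ with the labelling $\lambda_y$, and let $U_y$ be the set of colours taken by vertices of $N_y$ before time $t(v)$. Then $v$ takes the first entry of its list outside $\bigcup_yU_y$, and $w$ has the outcome given by $\lambda_{y_0}$.

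We now let the labels of $v$ and $w$ be random again. Given $t(v)$, the sets $U_y$ are independent of each other and of the list of $v$, and the distribution of each is invariant under permutations of the colours. By Definition~\ref{dfn:exchange}, we have $|U_y|\le(1-\eps)q$ and $\sum_y|U_y|\le cq$.

(\ref{itm:greedy-1}) In the split model, condition on $t(v)$ and on the sizes $|U_y|$. Then the $U_y$ are independent uniformly random sets of these sizes. Let $X$ be the number of colours outside their union. As $1-x\ge e^{-x/\eps}$ for $0\le x\le1-\eps$, the mean of $X$ is
\[
    q\prod_y\big(1-|U_y|/q\big)\ge\gamma q.
\]
For two distinct colours, the events that they lie outside the union have non-positive covariance. So $X$ has variance at most $q$, and $X\ge\gamma q/2$ with probability $1-o(1)$ by Chebyshev's inequality. Hence $v$ is uncoloured with probability at most $(1-\gamma/2)^k+o(1)\le\eps/4+o(1)$. By Claim~\ref{claim:close}, the same bound holds in the real model.

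In the real model, adjacent vertices can only receive the same colour if they have the same time and their lists intersect. The probability that $v$ has such a neighbour is at most $cq\cdot k^2/(mq)\le\eps/2$. This proves~(\ref{itm:greedy-1}).

(\ref{itm:greedy-2}) Let $E$ be the event that $t(w)\le t(v)$ and that $v$ and $w$ receive the same colour. In the split model, condition on $t(v)$ and $\lambda_{y_0}$. This fixes $U_{y_0}$, the time of $w$ and the outcome at $w$. The vertex $v$ takes no colour in $U_{y_0}$, and by symmetry it takes each of the at least $\eps q$ other colours with the same probability. So $E$ has probability at most $1/(\eps q)$ in the split model.

In either model, $E$ can only occur if the lists of $v$ and $w$ intersect, which has probability at most $k^2/q$. We apply Claim~\ref{claim:close} to each such pair of labels with $t(w)\le t(v)$. It follows that $E$ has probability at most $1/(\eps q)+o(1/q)$ in the real model. Exchanging the roles of $v$ and $w$ and adding the two bounds proves~(\ref{itm:greedy-2}).
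\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\eps<1/2$. It suffices to find a colouring with at most $(1+50\eps)d$ colours for all large $d$. Let $b$ be given by Lemma~\ref{lem:decomposition} for $\eta=\eps^3$. Let $m$ and $k$ be given by Lemma~\ref{lem:greedy} for $c=2b$ and $\eps$. Asymptotic notation now refers to $d\to\infty$ and depends only on $\eps$. Put
\[
    g=\big\lceil\sqrt d\,\big\rceil,\qquad s=\frac dg,\qquad q=\Big\lceil\frac{1+\eps}{1-\eps}\,s\Big\rceil .
\]

Let $G=H\cup F$ be the decomposition of the hinge graph from Lemma~\ref{lem:decomposition}. The graph $H$ has maximum degree at most $bd$. All distances and balls are taken in $H$, so a ball of radius at most $3m$ has $d^{O(1)}$ vertices. An out-neighbour $w$ of $v$ in $F$ is \emph{near} if its distance from $v$ is at most $2m$, and \emph{far} otherwise. By Fact~\ref{fact:euler}, we can orient $H$ with out-degrees at most $3d$. Let $T(u)$ be the set of out-neighbours of $u$ in $H$.

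We first divide the hinges into $g$ \emph{groups}, which will be coloured independently of each other. A hinge is \emph{crowded} if more than $\eps^2s$ of its far out-neighbours lie in its own group.

\begin{claim}
\label{claim:groups}
The groups can be chosen so that the following hold for every hinge $u$.
\begin{enumerate}[(1)]
    \item\label{itm:groups-1} Each group contains at most $2bs$ neighbours of $u$ in $H$, at most $4s$ members of $T(u)$, and at most $\eps^2s$ near out-neighbours of $u$. For every point $y\notin u$, each group contains at most $(1+\eps)s$ neighbours of $u$ in $H$ that contain $y$.
    \item\label{itm:groups-2} At most $4\eps d$ members of $T(u)$ are crowded.
\end{enumerate}
\end{claim}
\begin{claimproof}
Assign the hinges to groups independently and uniformly at random.

The sets in~(\ref{itm:groups-1}) have sizes at most $bd$, $3d$, $\eps^3d$ and $d$, respectively. For the last bound, note that the neighbours in question are subsets of $u\cup\{y\}$. At most $bd+3$ of these sets are non-empty. By Chernoff's inequality, (\ref{itm:groups-1}) fails at $u$ with probability $\exp(-\Omega(\sqrt d))$. This event is determined by the ball of radius $2m$ around $u$, and we take the whole ball as its core.

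The event that~(\ref{itm:groups-2}) fails at $u$ is determined by the members of $T(u)$ and their far out-neighbours. We take $T(u)$ as its core. It contains none of these far out-neighbours, since its members have distance at most two from each other. Fix the groups of all hinges outside $T(u)$. Then the members of $T(u)$ are crowded independently. By Markov's inequality, each is crowded with probability at most $(\eps^3d/g)/(\eps^2s)=\eps$. By Chernoff's inequality, (\ref{itm:groups-2}) fails with conditional probability $\exp(-\Omega(d))$.

Each event is determined by $d^{O(1)}$ variables, and each variable lies in $d^{O(1)}$ cores. So Lemma~\ref{lem:one-sided} applies for large $d$.
\end{claimproof}

Fix such groups. By Claim~\ref{claim:groups}~(\ref{itm:groups-1}) and Lemma~\ref{lem:decomposition}, each group induces a $(c,\eps,q)$-exchange graph in $H$. We run the $(m,k,q)$-procedure on each of these $g$ graphs, with pairwise disjoint sets of $q$ colours.

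A hinge has a \emph{near defect} if it is uncoloured, or if it has the same colour as a neighbour in $H$ or a near out-neighbour. It has a \emph{far defect} if it is not crowded and has the same colour as a far out-neighbour.

\begin{claim}
\label{claim:labels}
The labels can be chosen so that for every hinge $u$, at most $13\eps d$ members of $T(u)$ have a near defect and at most $4\eps d$ have a far defect.
\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:greedy} and Claim~\ref{claim:groups}~(\ref{itm:groups-1}), a hinge has a near defect with probability at most
\[
    \eps+\eps^2s\cdot\frac{3}{\eps q}\le4\eps .
\]
So the expected number of members of $T(u)$ with a near defect is at most $12\eps d$. The contributions of the $g$ groups to this number are independent and lie in $[0,4s]$. By Hoeffding's inequality, the number exceeds $13\eps d$ with probability at most $\exp(-\eps^2g/8)$. By Fact~\ref{fact:local}, this event is determined by the ball of radius $3m$ around $u$, and we take the whole ball as its core.

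Next, consider the event that more than $4\eps d$ members of $T(u)$ have a far defect. Its core is the ball of radius $m$ around $u$, whose labels determine the outcomes on $T(u)$. Let $w$ be a far out-neighbour of a member of $T(u)$. Then $w$ has distance at least $2m$ from $u$, so the outcome at $w$ is determined by $d^{O(1)}$ labels outside the core. There are at most $3d^2$ such hinges $w$, so the event is determined by $d^{O(1)}$ labels.

Fix all labels outside the core, and thereby the outcomes at all these $w$. By Fact~\ref{fact:local}, each member of $T(u)$ has a far defect with conditional probability at most $\eps^2s/q\le\eps$. The contributions of the groups are again independent and lie in $[0,4s]$. So the event has conditional probability at most $\exp(-\eps^2g/8)$.

As before, each label lies in $d^{O(1)}$ cores, and Lemma~\ref{lem:one-sided} applies for large $d$.
\end{claimproof}

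Fix such labels, and let $R$ be the set of hinges that are crowded or have a defect. Every hinge outside $R$ is coloured. A monochromatic edge of $H$ has both ends in $R$, and a monochromatic edge of $F$ has its tail in $R$. So $G-R$ is properly coloured with at most $gq$ colours.

By Claims~\ref{claim:groups} and~\ref{claim:labels}, every $T(u)$ contains at most $21\eps d$ members of $R$. The orientations of $H$ and $F$ therefore give an orientation of $G[R]$ with out-degrees at most $21\eps d+\eps^3d\le22\eps d$. Hence every non-empty subgraph of $G[R]$ has a vertex of degree at most $44\eps d$, and we can colour $G[R]$ greedily with at most $44\eps d+1$ new colours. For large $d$, the total number of colours is at most
\[
    gq+44\eps d+1\le(1+4\eps)d+g+44\eps d+1\le(1+50\eps)d. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:three}}
\label{sec:three}

For a simplicial 2-complex $C$, we define the hinge graph as before: its vertices are the edges of $C$, and two of them are adjacent if they lie in a common triangle. The graphs $L_p$ are the link graphs at the vertices $p$ of $C$. If $C$ embeds in a 3-manifold, then they are planar (see~\cite{KN}), so Fact~\ref{fact:euler} holds with $d=3$.

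\subsection{Eleven colours suffice}
We split the hinge graph into two sparser graphs and apply known bounds for critical graphs to each. The splitting lemma is a case of a recent theorem of Grzesik, Kopfov\'a, Kucheriya, Li and Prorok~\cite{mad}. For convenience we give a short proof, a weighted form of an argument of Lov\'asz~\cite{Lovasz}. We write $\operatorname{mad}(G)$ for the largest average degree of a non-empty subgraph of $G$, and $e(S)$ for the number of edges with both ends in $S$.

\begin{lem}[\cite{mad}]
\label{lem:mad}
Let $a,b>0$ with $a+b=12$. If $\operatorname{mad}(G)<12$, then $V(G)$ is the disjoint union of sets $A$ and $B$ with $\operatorname{mad}(G[A])<a$ and $\operatorname{mad}(G[B])<b$.
\end{lem}
\begin{proof}
Choose $\beta<6$ with $e(S)<\beta|S|$ for all non-empty $S\subseteq V(G)$. For $\theta\in(-\infty,0]^{V(G)}$, put $w_x=e^{\theta_x}$ and $S_t=\{x:\theta_x\le-t\}$. As $\log(w_x+w_y)\ge\max(\theta_x,\theta_y)$, we have
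\[
    f(\theta):=\sum_{xy\in E(G)}\log(w_x+w_y)-\beta\sum_x\theta_x\ \ge\ \int_0^\infty\big(\beta|S_t|-e(S_t)\big)\,dt .
\]
The right-hand side tends to infinity as $\min_x\theta_x\to-\infty$, so $f$ has a minimum. At the minimum, all partial derivatives are non-positive. This means that $\sum_{y\in N(x)}w_x/(w_x+w_y)\le\beta$ for all $x$.

Give each edge $xy$ the weight $1/(w_x+w_y)$. Choose $A$ and $B$ so as to minimise $W(A)/a+W(B)/b$, where $W$ denotes the total weight of the edges inside a set. Moving a vertex $x\in A$ to $B$ does not decrease this quantity. So at most an $a/12$ fraction of the weight at $x$ goes to $A$, and
\[
    \sum_{y\in N(x)\cap A}\frac{w_x}{w_x+w_y}\le\frac{a\beta}{12}<\frac a2 .
\]
Summing over a non-empty set $S\subseteq A$ gives $e(S)<a|S|/2$. The argument for $B$ is the same.
\end{proof}

A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colourable.

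\begin{thm}
\label{thm:critical}
Let $k\ge6$, and let $J$ be a $k$-critical graph on $n$ vertices that does not contain $K_{k-1}$.
\begin{enumerate}[(1)]
    \item\label{itm:ks} \textup{(Kostochka and Stiebitz~\cite{KS})} $2|E(J)|\ge(k-1)n+2(k-3)$.
    \item\label{itm:ky} \textup{(Kostochka and Yancey~\cite{KY})} $2(k-1)|E(J)|\ge(k+1)(k-2)n-(k^2-5k+2)$.
\end{enumerate}
\end{thm}

In the original statements, the exceptions are listed explicitly. In~\cite{KS} they are $K_k$ and a family of graphs built from two copies of $K_{k-1}$ and one further vertex. In~\cite{KY} they are the $k$-Ore graphs. By induction, a $k$-Ore graph contains $K_{k-1}$ even after any one vertex is deleted, because the Ore composition of two graphs with this property contains two disjoint copies of $K_{k-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:three}~(\ref{itm:three-upper})]
Let $G$ be the hinge graph. Five pairwise intersecting edges of a simple graph have a common vertex. As the link graphs are planar, $G$ does not contain $K_5$. By Fact~\ref{fact:euler} and Lemma~\ref{lem:mad}, we can partition $V(G)$ into $A$ and $B$ with $\operatorname{mad}(G[A])<11/2$ and $\operatorname{mad}(G[B])<13/2$.

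Suppose that $G[A]$ has a 6-critical subgraph $J$ on $n$ vertices. The integer $r=2|E(J)|-5n$ is less than $n/2$. Theorem~\ref{thm:critical}~(\ref{itm:ks}) gives $r\ge6$, so $n\ge13$. Theorem~\ref{thm:critical}~(\ref{itm:ky}) gives $r\ge\lceil(3n-8)/5\rceil$. This is at least $n/2$ for all $n\ge13$, a contradiction.

Suppose that $G[B]$ has a 7-critical subgraph $J$ on $n$ vertices. Now $r=2|E(J)|-6n$ is less than $n/2$. Theorem~\ref{thm:critical} gives $r\ge8$, so $n\ge17$, and then $r\ge(2n-8)/3>n/2$. This is again a contradiction.

Hence $G[A]$ is 5-colourable and $G[B]$ is 6-colourable.
\end{proof}

\subsection{Six colours do not suffice}
The following lemma lets us prescribe planar link graphs freely. The embedding is similar to one of Kurkofka and Nevinson~\cite{KN}.

\begin{lem}
\label{lem:realise}
Let $B$ be a simple graph without cycles of length three or four. For each vertex $v$, let $\Lambda_v$ be a simple planar graph whose vertices are the edges of $B$ at $v$. Obtain $C$ from $B$ by adding the edge $xy$ and the triangle $vxy$ whenever $vx$ and $vy$ are adjacent in $\Lambda_v$. Then $C$ is a simplicial 2-complex with a PL embedding in $\Rbb^3$.
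\end{lem}
\begin{proof}
By the assumption on cycles, no added edge $xy$ belongs to $B$ or is added twice. So $C$ is simplicial, and each added edge lies in only one triangle.

Take disjoint cubes in $\Rbb^3$, one centred at each vertex $v$, and draw $\Lambda_v$ polygonally on the boundary of the cube of $v$. Consider an edge $e=uv$ of $B$. In the drawing of $\Lambda_v$, attach $\deg_{\Lambda_u}(e)$ short pendant arcs at $e$, consecutively in the cyclic order around $e$. Do the same with the roles of $u$ and $v$ exchanged. Near $e$, the two drawings are now stars with the same number of rays. Join these stars by a copy of $\text{star}\times[0,1]$ inside a thin tube, so that the initial segments of the edges of $\Lambda_u$ and $\Lambda_v$ are matched to the pendant arcs at the other end. This is compatible with the cyclic orders, since the pendant arcs are consecutive at both ends. We choose the tubes pairwise disjoint and outside the cubes. Finally, in each cube we take the cone from the centre over the drawing.

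The axes of the tubes, extended to the centres of the cubes, form a copy of $B$. Consider an edge of $\Lambda_v$ between $vx$ and $vy$. The cone over this edge, the two strips attached to it, and the cones over the pendant arcs at their other ends together form a disc. Its boundary consists of $vx$, $vy$ and an arc from $x$ to $y$. These discs meet each other only in $B$, so they give an embedding of $C$.
\end{proof}

We force colours by a pigeonhole argument in the manner of Tutte's triangle-free graphs of large chromatic number~\cite{Descartes}.

\begin{proof}[Proof of Theorem~\ref{thm:three}~(\ref{itm:three-lower}) and the `moreover'-part]
By a theorem of Erd\H{o}s and Hajnal~\cite{EH}, there is a 7-uniform hypergraph $\mathcal H$ without cycles of length at most four in which every vertex-colouring with $360$ colours has a monochromatic hyperedge.

We build a graph $B$ as follows. At each vertex $v$ of $\mathcal H$, attach four pendant edges $e_1(v),\dots,e_4(v)$. For each hyperedge, enumerate its vertices as $v_1,\dots,v_7$ and add the seven edges
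\begin{equation}
\label{eq:seven}
    v_1v_2,\ \ v_2v_3,\ \ v_3v_4,\ \ v_4v_5,\ \ v_5v_6,\ \ v_6v_1,\ \ v_1v_7 .
\end{equation}
They form a 6-cycle with a pendant edge, and each of them has exactly one end in $\{v_1,v_3,v_5\}$. As $\mathcal H$ has no short cycles, $B$ is simple and has no cycles of length three or four.

Next we define the graphs $\Lambda_v$. We make $e_1(v),\dots,e_4(v)$ pairwise adjacent. For each hyperedge, we make cyclically consecutive edges in~\eqref{eq:seven} adjacent at their common end. Further, we join every edge of~\eqref{eq:seven} at $v_i$ to $e_1(v_i)$ and $e_2(v_i)$ if $i\in\{1,3,5\}$, and to $e_3(v_i)$ and $e_4(v_i)$ otherwise. At the leaves added for the edges $e_j(v)$, the graph $\Lambda$ is a single vertex.

The edges of~\eqref{eq:seven} at $v_i$ form a path on at most three vertices in $\Lambda_{v_i}$, and the join of a path with $K_2$ is planar. So for each vertex $v$ of $\mathcal H$, the graph $\Lambda_v$ arises from $K_4$ by gluing on planar graphs along single edges. Hence it is planar. Lemma~\ref{lem:realise} yields a complex $C$ that embeds in $\Rbb^3$, and therefore in $M$.

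Suppose that $C$ has a proper 6-edge-colouring. The colours of $e_1(v),\dots,e_4(v)$ form one of $6\cdot5\cdot4\cdot3=360$ sequences. So there is a hyperedge whose vertices all have the same sequence, say $(1,2,3,4)$. Each of its edges in~\eqref{eq:seven} avoids the colours $1$ and $2$ because of one end, and the colours $3$ and $4$ because of the other. Only two colours remain for these seven edges, but they form a 7-cycle in the hinge graph. This is a contradiction.

Finally, a complex with a PL embedding in $\Rbb^3$ is a subcomplex of a triangulation of $\Sbb^3$, see Bing~\cite[Theorem~I.2.A]{Bing}. Hence $\chi(3)\ge7$, while $\chi(3)\le11$ follows from~(\ref{itm:three-upper}).
\end{proof}

\section{Outlook}
\label{sec:outlook}

We have not determined $\chi(d)$ exactly for any $d\ge3$. Exact values are delicate even for the boundary of the $(d+1)$-simplex. Its hinges are the complements of the triples in a set of $d+2$ points, so a proper hinge-colouring with $d$ colours is the same as a partition of all these triples into Steiner triple systems.

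\begin{que}
Is $\chi(d)-d$ bounded?
\end{que}

In dimension three, Theorem~\ref{thm:three} leaves five possible values.

\begin{que}
Does every simplicial 2-complex embedded in $\Sbb^3$ have a proper 7-edge-colouring?
\end{que}

Planken~\cite{Planken} asked whether some triangulation of $\Sbb^3$ has a monochromatic face in every 3-edge-colouring. Our methods do not decide this question.

\begin{thebibliography}{99}

\bibitem{Adiprasito} K.~Adiprasito. Combinatorial Lefschetz theorems beyond positivity. arXiv:1812.10454, 2018.

\bibitem{AS} K.~Adiprasito and J.~K.~Steinmeyer. The hard Lefschetz theorem for PL spheres. arXiv:1906.00737, 2019.

\bibitem{AlonSpencer} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

\bibitem{AH} K.~Appel and W.~Haken. \emph{Every Planar Map is Four Colorable}. American Mathematical Society, 1989.

\bibitem{Bing} R.~H.~Bing. \emph{The Geometric Topology of 3-Manifolds}. American Mathematical Society, 1983.

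\bibitem{CNS} J.~Carmesin, E.~Nevinson and B.~Saunders. A characterisation of 3-colourable 3-dimensional triangulations. arXiv:2204.02858, 2022.

\bibitem{Descartes} B.~Descartes. Solution to advanced problem no.~4526. \emph{Amer. Math. Monthly}, 61:352, 1954.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.}, 17:61--99, 1966.

\bibitem{Grunbaum} B.~Gr\"unbaum. Higher-dimensional analogs of the four-color problem and some inequalities for simplicial complexes. \emph{J. Combin. Theory}, 8:147--153, 1970.

\bibitem{mad} A.~Grzesik, L.~Kopfov\'a, G.~Kucheriya, B.~Li and M.~Prorok. Proof of the mad conjecture and its coloring applications. arXiv:2610.04645, 2026.

\bibitem{Joswig} M.~Joswig. Projectivities in simplicial complexes and colorings of simple polytopes. \emph{Math. Z.}, 240:243--259, 2002.

\bibitem{Kahn} J.~Kahn. Asymptotically good list-colorings. \emph{J. Combin. Theory Ser. A}, 73:1--59, 1996.

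\bibitem{KS} A.~V.~Kostochka and M.~Stiebitz. Excess in colour-critical graphs. In \emph{Graph Theory and Combinatorial Biology}, Bolyai Soc. Math. Stud.~7, pages 87--99, 1999.

\bibitem{KY} A.~Kostochka and M.~Yancey. A Brooks-type result for sparse critical graphs. \emph{Combinatorica}, 38:887--934, 2018.

\bibitem{KN} J.~Kurkofka and E.~Nevinson. On the edge-chromatic number of 2-complexes. arXiv:2310.16905, 2023.

\bibitem{LVZ} S.~Lawrencenko, M.~N.~Vyalyi and L.~V.~Zgonnik. Gr\"unbaum coloring and its generalization to arbitrary dimension. \emph{Australas. J. Combin.}, 67:119--130, 2017.

\bibitem{LN} S.~Lee and E.~Nevo. On colorings of hypergraphs embeddable in $\Rbb^d$. arXiv:2307.14195, 2023.

\bibitem{Lovasz} L.~Lov\'asz. On decomposition of graphs. \emph{Studia Sci. Math. Hungar.}, 1:237--238, 1966.

\bibitem{Pegden} W.~Pegden. Highly nonrepetitive sequences: winning strategies from the local lemma. \emph{Random Structures Algorithms}, 38:140--161, 2011.

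\bibitem{PS} N.~Pippenger and J.~Spencer. Asymptotic behavior of the chromatic index for hypergraphs. \emph{J. Combin. Theory Ser. A}, 51:24--42, 1989.

\bibitem{Planken} T.~Planken. Colouring the 1-skeleton of $d$-dimensional triangulations. \emph{Innov. Graph Theory}, 2:275--299, 2025. arXiv:2409.11762.

\bibitem{Sarkaria} K.~S.~Sarkaria. On coloring manifolds. \emph{Illinois J. Math.}, 25:464--469, 1981.

\bibitem{Spencer} J.~Spencer. Asymptotic packing via a branching process. \emph{Random Structures Algorithms}, 7:167--172, 1995.

\end{thebibliography}

\end{document}
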